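# Tangential Hölder gain from the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravisankar described the gain in Hölder regularity of a holomorphic function along complex tangential discs near a pseudoconvex boundary point of finite regular type. We give a short proof of his theorem. It applies the Schwarz lemma and the mean value inequality to one family of discs, and it estimates no derivative of the function. With the defining function normalized, the constant depends only on the type and the Hölder exponent.

## 1. The theorem

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded pseudoconvex domain with $C^\infty$ boundary. We use pseudoconvexity only in its standard form: $-\log d$ is plurisubharmonic on $\Omega$, where $d(z)=\operatorname{dist}(z,b\Omega)$ [6, §2.6]. Write
$$[f]_\alpha=\sup_{z\ne w\in\Omega}\frac{|f(z)-f(w)|}{|z-w|^\alpha}.$$

Fix a smooth local defining function $r$ and holomorphic coordinates $\chi$ on an open set $U$. For $P\in b\Omega\cap U$, let $\nu$ be the outward unit normal and $v$ a unit complex tangent vector at $P$, both computed in these coordinates. Put
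$$\gamma_\delta(\zeta)=\chi^{-1}\big(\chi(P)-\delta\nu+\zeta v\big).$$
In the standard coordinates this is $P-\delta\nu+\zeta v$. As in [12], define
$$S(t)=\max_{|\zeta|\le t}r(\gamma_0(\zeta)),\qquad R(\delta)=\sup\{\rho:\gamma_\delta(\zeta)\in\Omega\cap U\text{ for all }|\zeta|\le\rho\}.$$
The *regular type* $\Delta_{\rm reg}(P)$ is the supremum of the orders of vanishing of $r$ along nonsingular holomorphic curves through $P$.

**Theorem.** *Let $m\ge 2$ be an integer and $0<\alpha<1/m$. There is a constant $C$, depending only on $m$ and $\alpha$, with the following property. Let $K\subset b\Omega\cap U$ be compact, and assume that*
$$r\circ\gamma_0\ \text{ vanishes to order at most } m \text{ at } 0,\quad\text{for all }P\in K\text{ and all }v.\tag{H}$$
*Then there is $\delta_0>0$ such that*
$$|f(\gamma_\delta(\zeta))-f(\gamma_\delta(0))|\le C\,[f]_\alpha\left(\frac{S(|\zeta|)}{|\nabla r(P)|}\right)^{\alpha}$$
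*for all holomorphic $f$ on $\Omega$ with $[f]_\alpha<\infty$, all $P\in K$, all $v$, all $0<\delta<\delta_0$, and all $|\zeta|<R(\delta)$.*

Here $\nabla r$, $d$ and $[f]_\alpha$ refer to the Euclidean metric of the ambient $\mathbb C^n$.

**This contains the Main Theorem of Ravisankar [12].** The curve $\gamma_0$ is nonsingular, so (H) holds in every coordinate system when $\Delta_{\rm reg}\le m$ on $K$. In the notation of [12], $P_\delta=\gamma_\delta(0)$, the points of $\mathbb D(\delta)$ are $w=\gamma_\delta(\zeta)$ with $|\zeta|<R(\delta)$, and $|P_\delta-w|=|\zeta|$ in the chosen coordinates. Taking $K=\{P\}$ and $m=\Delta_{\rm reg}(P)$ gives
$$|f(P_\delta)-f(w)|\lesssim S(|P_\delta-w|)^\alpha,\qquad w\in\mathbb D(\delta),\quad 0<\alpha<1/\Delta_{\rm reg}(P).$$
The implied constant is $C[f]_\alpha|\nabla r(P)|^{-\alpha}$. It is independent of $v$ and of the coordinates, and it is uniform in $P$ on compact sets where $\Delta_{\rm reg}\le m$. These are the uniformity assertions of [12]. A normalizing factor such as $|\nabla r(P)|$ is unavoidable, because $S$ scales with $r$.

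### Previous results

Stein [14] discovered the gain from $\alpha$ to $2\alpha$ in complex tangential directions. Rudin [13] and Krantz [7] weakened the hypotheses, and Krantz [9] gave a formulation using invariant metrics. Larger gains were obtained by Chang and Krantz [2] for finite type domains in $\mathbb C^2$, and by McNeal and Stein [11] for convex domains of finite type.

The estimate in terms of $S$ is due to Ravisankar [12], whose proof is the only one I know. Chen and Yuan [3] later proved a bound $|\zeta|^{k\alpha}$, also at points of infinite type, assuming that $\Omega$ contains suitable bidiscs of radii $c_1\delta$ and $c_2\delta^{1/k}$. Both proofs estimate a mixed normal and tangential second derivative of $f$ on bidiscs and then integrate twice.

### What is new

The main contribution is the proof in Section 2, which replaces that scheme by the single recursion (3). It also gives two small improvements. The constant $C$ does not depend on the domain. Moreover, finite regular type at one point yields the estimate in a whole boundary neighbourhood of that point (Section 3).

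## 2. Proof

We may assume $[f]_\alpha\le1$. For each $P$, divide $r$ by the constant $|\nabla r(P)|$, so that $e=\nabla r(P)$ is a unit vector. The pairs $(P,v)$ with $P\in K$ form a compact set. Below, "small" and $O(\cdot)$ are uniform over this set and independent of $f$.

### The discs

Let $p$ be the Taylor polynomial of degree $m$ of $r\circ\gamma_0$, and let $N$ be its majorant:
$$p(\zeta)=\sum_{1\le j+k\le m}a_{jk}\zeta^j\bar\zeta^k,\qquad N(t)=\sum_{1\le j+k\le m}|a_{jk}|\,t^{j+k}.$$
By (H) and compactness, $N(1)\ge c$ for some $c>0$ independent of $(P,v)$. Hence, for $0<t\le1$,
$$N(t)\ge ct^m,\qquad N(t)=O(t),\qquad N(2t)\le2^mN(t).\tag{1}$$

On $|\zeta|\le t$, the Taylor remainder of $r\circ\gamma_0$ is $O(t^{m+1})=O(tN(t))$. Also, the derivative of $r$ in the direction $e$ is $1+O(t)$ within distance $O(t)$ of $P$. Therefore
$$r\big(\gamma_0(\zeta)-2N(t)e\big)=p(\zeta)-2N(t)+O(tN(t)),\qquad|\zeta|\le t.\tag{2}$$
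This is negative for small $t$, because $|p(\zeta)|\le N(t)$. Since $\nu$ points outward, $r(\gamma_\delta(\zeta)-se)$ is decreasing in $\delta$ when $\delta$, $\zeta$ and $s$ are small. So there is $a\in(0,1]$ such that
$$\gamma_\delta(\zeta)-2N(t)e\in\Omega\qquad\text{for }\ 0<t\le a,\quad|\zeta|\le t,\quad 0\le\delta\le a.$$

### Step 1. The estimate with $N$ in place of $S$

Fix $\delta\in(0,a]$. For $0<t\le a$, the function
$$g_t(\zeta)=f\big(\gamma_\delta(\zeta)-2N(t)e\big)-f\big(\gamma_\delta(0)-2N(t)e\big)$$
is holomorphic on $|\zeta|\le t$ and vanishes at $0$. Put
$$q(t)=N(t)^{-\alpha}\max_{|\zeta|\le t}|g_t(\zeta)|.$$
For $|\zeta|\le t\le a/2$, the Hölder condition and the Schwarz lemma give, respectively,
$$|g_t(\zeta)-g_{2t}(\zeta)|\le 2\big(2N(2t)\big)^\alpha\le4N(2t)^\alpha,\qquad|g_{2t}(\zeta)|\le\tfrac12\,q(2t)N(2t)^\alpha.$$
Add these and use (1). The result is
$$q(t)\le8+\theta\,q(2t),\qquad\text{where }\ \theta=2^{m\alpha-1}<1.\tag{3}$$

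On $(a/2,a]$ we have $q\le B$, where $B=(\operatorname{diam}\Omega)^\alpha\,(c(a/2)^m)^{-\alpha}$. Iterating (3) until $2^Jt\in(a/2,a]$ gives
$$q(t)\le\frac8{1-\theta}+\theta^JB.$$
For small $t$, independently of $\delta$, the last term is at most $1$. One more use of the Hölder condition then gives
$$|f(\gamma_\delta(\zeta))-f(\gamma_\delta(0))|\le\big(q(t)+4\big)N(t)^\alpha\le\frac{13}{1-\theta}\,N(t)^\alpha\tag{4}$$
whenever $t=|\zeta|$ is small and $0<t<R(\delta)$.

### Step 2. Pseudoconvexity bounds $N$ by $S$

Let $\langle\cdot\rangle$ denote the area average over the closed unit disc $D$. The real polynomial $p_t(\zeta)=p(t\zeta)/N(t)$ vanishes at $0$, and the moduli of its coefficients sum to $1$. Hence $|p_t|\le1$ on $D$. All norms on the space of polynomials of degree at most $m$ are equivalent, so $\langle|p_t|\rangle\ge\kappa$ for some $\kappa>0$ depending only on $m$.

Since $|\nabla r(P)|=1$, we have $d(z)=-r(z)\big(1+O(|z-P|)\big)$ for $z\in\Omega$ near $P$. (Expand $r$ at the boundary point nearest to $z$.) Thus (2) becomes
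$$d\big(\gamma_0(t\zeta)-2N(t)e\big)=2N(t)\big(1-\tfrac12p_t(\zeta)+O(t)\big),\qquad\zeta\in D.$$
The logarithm of the left side is superharmonic in $\zeta$, so its average is at most its value at $0$. As $1-\frac12p_t\ge\frac12$, this gives
$$\big\langle\log(1-\tfrac12p_t)\big\rangle\le O(t).$$

Now use the inequality
$$|x|\le3\log(1-\tfrac12x)+4\max(x,0),\qquad-1\le x\le1.$$
It holds at $x=-1,0,1$, and hence on $[-1,0]$ and on $[0,1]$ by concavity. Substituting $x=p_t$ and averaging, we get
$$\kappa\le4\max_Dp_t+O(t)=4\,\frac{S(t)}{N(t)}+O(t).$$
Therefore, for small $t$,
$$N(t)\le\frac5\kappa\,S(t).\tag{5}$$

### Conclusion

Choose $b\in(0,a]$ so that every $t\le b$ is small enough for (4) and (5). By (1) and (5), $S(b)\ge\kappa cb^m/5$. Also $r\circ\gamma_\delta=r\circ\gamma_0+O(\delta)$ on $|\zeta|\le b$. So there is a uniform $\delta_0\in(0,a]$ such that, for $\delta<\delta_0$, the function $r\circ\gamma_\delta$ is positive somewhere on this disc. This forces $R(\delta)\le b$.

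Hence (4) and (5) apply whenever $0<\delta<\delta_0$ and $0<|\zeta|<R(\delta)$. The case $\zeta=0$ is trivial. The theorem follows with
$$C=\frac{13\,(5/\kappa)^\alpha}{1-2^{m\alpha-1}}.\qquad\blacksquare$$

## 3. Remarks

**Comparison with the original proof.** The following ingredients of [12] are no longer needed:

- the Cauchy estimates for first and mixed second derivatives (Lemma 3.3), the fitting of bidiscs, and the subsequent integrations;
- the quoted result on even orders of vanishing (Proposition 3.6);
- the inverse relation between $R$ and $S$, and their asymptotics (Proposition 4.1);
- the weak superadditivity estimate for $R$ (equations (4.3) and (4.4)).

Using the whole majorant $N$ also makes uniformity in $v$ automatic. The argument in [12] uses the leading asymptotics $S(t)\sim c_vt^{k_v}$, which are not uniform in $v$. For example, Herbort's domain [12, Example 2.2] has
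$$S(t)=|v_1v_2|^2t^4+(|v_1|^6+|v_2|^6)\,t^6,$$
and the first term dominates only for $t\lesssim|v_1v_2|$.

**Neighbouring points.** In fixed coordinates, (H) is an open condition on $P$, because the $a_{jk}$ are continuous in $(P,v)$ and $v$ ranges over a compact sphere. So if $\Delta_{\rm reg}(P_0)\le m$, we may take $K$ to be a compact neighbourhood of $P_0$ in $b\Omega$, whatever the regular type of the other points.

For D'Angelo's example $r=\operatorname{Re}z_3+|z_1^2-z_2^3|^2$, this gives the $S$-estimate uniformly near $0$ for every $\alpha<1/6$. A description near $0$ was asked for in [12, Example 2.3], and Chen and Yuan [3] gave one in terms of power bounds.

If every boundary point has finite regular type, take the standard coordinates and a global defining function. Openness and compactness then give (H) on $K=b\Omega$ for some $m$. This proves the global statement [12, Corollary 1.3] without D'Angelo's theorem on the openness of finite type [4].

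**Sources of the ideas.** Moving inward by an amount adapted to the scale goes back to Hardy and Littlewood, and is used in [12] and [3]. Comparing approximations at consecutive dyadic scales is the device behind Bernstein's inverse theorem in approximation theory; see [8]. Majorants like $N$ are standard in finite type geometry [1, 10]. Edigarian [5] bounds Taylor coefficients of a defining function along a disc by a mean value estimate, in work on the Kobayashi metric, and Step 2 is related in spirit. No result of these papers is used in the proof.

## References

1. D. Catlin, *Estimates of invariant metrics on pseudoconvex domains of dimension two*, Math. Z. 200 (1989), 429–466.
2. D.-C. Chang and S. G. Krantz, *Holomorphic Lipschitz functions and application to the $\bar\partial$-problem*, Colloq. Math. 62 (1991), 227–256.
3. L. Chen and Y. Yuan, *Stein's theorem on infinite type domains*, arXiv:2310.11623.
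4. J. P. D'Angelo, *Real hypersurfaces, orders of contact, and applications*, Ann. of Math. 115 (1982), 615–637.
5. A. Edigarian, *Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample*, arXiv:2610.28833.
6. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
7. S. G. Krantz, *Boundary values and estimates for holomorphic functions of several complex variables*, Duke Math. J. 47 (1980), 81–98.
8. S. G. Krantz, *Lipschitz spaces, smoothness of functions, and approximation theory*, Exposition. Math. 1 (1983), 193–260.
9. S. G. Krantz, *On a theorem of Stein*, Trans. Amer. Math. Soc. 320 (1990), 625–642.
10. J. D. McNeal, *Estimates on the Bergman kernels of convex domains*, Adv. Math. 109 (1994), 108–139.
11. J. D. McNeal and E. M. Stein, *Mapping properties of the Bergman projection on convex domains of finite type*, Duke Math. J. 73 (1994), 177–199.
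12. S. Ravisankar, *Tangential Lipschitz gain for holomorphic functions on domains of finite type*, arXiv:1410.0313.
13. W. Rudin, *Holomorphic Lipschitz functions in balls*, Comment. Math. Helv. 53 (1978), 143–147.
14. E. M. Stein, *Singular integrals and estimates for the Cauchy–Riemann equations*, Bull. Amer. Math. Soc. 79 (1973), 440–445.
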